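# Lepton polarizations in $\Lambda_b\to\Lambda\ell^+\ell^-$ decay at next-to-leading power in the family non-universal $Z'$ model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lepton polarization asymmetries in $\Lambda_b\to\Lambda\ell^+\ell^-$ at large recoil are calculated through first order in $\Lambda_{\rm QCD}/m_b$. For the soft-overlap contribution, and to all orders in hard gluon corrections, the dominant amplitudes are shown to equal the free-quark ones up to two normalizations. The zero of the polarized forward–backward asymmetry ${\cal A}_{FB}^{LL}$ therefore has no unknown first-order power correction. At lowest order in $\alpha_s$ it lies at $-2m_b^2C_7/C_9$, which is 15% below the leading-power value. This change is as large as the $Z'$ shifts that the zero was proposed to detect. To the same accuracy, $P_{NN}$, $P_{TT}$ and $P_L$ are fixed by the Wilson coefficients and one unpolarized observable. The results also hold for the $\Lambda(1520)$ and $pK^-$ final states. Spectator scattering is not calculated, but its leading symmetry-breaking term in the form factors is shown to drop out.

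PACS numbers: 13.30.–a, 14.20.Mr, 12.39.Hg

## 1 Introduction

The transition $b\to s\ell^+\ell^-$ is loop suppressed in the Standard Model (SM), so a heavy $Z'$ boson with flavor-changing couplings can compete with it. In exclusive decays such a signal has to be separated from hadronic effects.

Aliev and Savcı [1] studied the lepton polarizations in $\Lambda_b\to\Lambda\ell^+\ell^-$ in the family non-universal $Z'$ model. They found that $P_{NN}$ and $P_{TT}$ respond to the $Z'$, and that the zero of ${\cal A}_{FB}^{LL}$ moves to smaller $q^2$. Das, Parekh, Sain and Shameer [2] recently evaluated these observables with lattice form factors. Their new-physics benchmarks change ${\cal A}_{FB}^{LL}$ only within the hadronic uncertainty.

Form factors can be avoided at large recoil, where all ten reduce to one function [3,4,5]. The zero of the forward–backward asymmetry is then [3]

$$
q_0^2=-2m_b\,m_{\Lambda_b}\frac{{\rm Re}(C_7C_{10}^*)}{{\rm Re}(C_9C_{10}^*)}\Big[1+O(\Lambda_{\rm QCD}/m_b)+O(\alpha_s)\Big]. \tag{1}
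$$

Radiative corrections to the form factors have been studied in [4,6]. The power correction in (1) has, to our knowledge, not been determined. Its natural size is 15%, while the $Z'$ scenarios of [1] move the zero by 10–14%. The closest earlier result on such corrections is that of Hiller and Kagan [7]. They showed that one ratio of vector-current form factors is unchanged at order $1/m_b$ when radiative corrections are neglected.

In the present work we determine the first-order correction to the zero and to the lepton polarizations. We include the dipole operator, the quark loops and hard gluons to all orders. Three known ideas are combined:

- relating tensor and vector currents by the equations of motion [8];
- helicity suppression at large recoil [9];
- the simplification of power corrections by the spinless light cloud of the $\Lambda_b$ [10].

The new observation is that for the $\Lambda_b$ every unknown first-order term either rescales a dominant amplitude or has the wrong helicity to interfere with it. This is not true for $B\to K^*$.

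Section 2 states the assumptions and derives the amplitudes and asymmetries. Section 3 compares the size of the correction with the $Z'$ effects.

## 2 Theoretical framework

Neglecting terms proportional to $V_{ub}$, the decay amplitude is

$$
{\cal M}=\frac{G_F\alpha_{em}}{\sqrt2\,\pi}V_{tb}V_{ts}^*\left[{\cal V}^\mu\,\bar\ell\gamma_\mu\ell+{\cal A}^\mu\,\bar\ell\gamma_\mu\gamma_5\ell\right], \tag{2}
$$

$$
{\cal V}^\mu=C_9V^\mu-\frac{2\overline m_bC_7}{q^2}\,T^\mu+H^\mu,\qquad {\cal A}^\mu=C_{10}V^\mu . \tag{3}
$$

Here $V^\mu=\langle\bar s\gamma^\mu P_Lb\rangle$, $T^\mu=\langle\bar s\,i\sigma^{\mu\nu}q_\nu P_Rb\rangle$, and $\overline m_b$ is the $\overline{\rm MS}$ mass. The term $H^\mu$ is the non-local contribution of the four-quark and chromomagnetic operators. The $Z'$ of [1] has flavor-changing couplings only to left-handed quarks. It gives $C_{9,10}=C_{9,10}^{SM}+\Delta C_{9,10}$, with

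$$
\Delta C_9=-N\frac{B_{sb}^L\,S_{\ell\ell}^{LR}}{V_{tb}V_{ts}^*},\qquad
\Delta C_{10}=N\frac{B_{sb}^L\,{\cal D}_{\ell\ell}^{LR}}{V_{tb}V_{ts}^*},\qquad
N=28.82\,\frac{4\pi}{\alpha_s}. \tag{4}
$$

The coupling $B_{sb}^L$ is complex. $S_{\ell\ell}^{LR}$ and ${\cal D}_{\ell\ell}^{LR}$ are the sum and difference of the chiral lepton couplings.

We work in the $\Lambda_b$ rest frame, with the $z$ axis along the $\Lambda$ momentum $p$, and write $a^\pm=a^0\pm a^3$. We denote the $\Lambda_b$ mass by $M$ and the $b$ quark pole mass by $m$. Then $q^+q^-=q^2$ and $q^-=M-m_\Lambda^2/p^+$. The expansion parameter is $\epsilon=\Lambda_{\rm QCD}/m$, and the $\Lambda$ energy $E$ is of order $m$.

The calculation rests on two assumptions, both customary at large recoil.

**(a) Soft overlap** [3,4,11]. After the hard modes are integrated out, transverse momenta are of order $\Lambda_{\rm QCD}$, and matrix elements scale as their operators do. Soft and collinear gluons are both allowed. The field strength $G^{+\perp}$ is at most of order $\epsilon m^2$, and the other components are of order $\epsilon^2m^2$. An additional quark pair costs at least $\epsilon^2$.

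**(b) Short-distance photon emission.** The photon in $H^\mu$ comes from the hard subprocess $b\to s\gamma^*$. The scales $q^2$ and $4m_c^2-q^2$ are counted as hard, as is usual for $1\lesssim q^2\lesssim6\ {\rm GeV}^2$.

The terms that these assumptions leave out are discussed at the end of this section.

We first classify the small quantities. Write the low-energy quark fields as Weyl spinors with spin up and down along $z$:

$$
s_L=(\eta,\ \xi)^T,\qquad b_{L,R}=(b_{L,R}^\uparrow,\ b_{L,R}^\downarrow)^T .
$$

Put $\pi^\mu=iD^\mu$, $\pi_\perp=\pi^1+i\pi^2$ and $\bar\pi_\perp=\pi^1-i\pi^2$. For $m_s=0$ the Dirac equations contain

$$
\begin{aligned}
&\pi^+\eta+\bar\pi_\perp\xi=0, &&\pi_\perp\eta+\pi^-\xi=0,\\
&\pi^-b_R^\uparrow-\bar\pi_\perp b_R^\downarrow=m\,b_L^\uparrow, &&\pi_\perp b_L^\uparrow+\pi^-b_L^\downarrow=m\,b_R^\downarrow .
\end{aligned} \tag{5}
$$

Each of the following factors costs one power of $\epsilon$:

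- The field $\eta$ in place of $\xi$, by the first equation of (5).
- A transverse index on a covariant derivative or a field strength.
- A component of $b$ whose spin is opposite to that of the $\Lambda_b$. The light cloud has spin zero, so in the heavy quark limit the two spins coincide.

Suppose that an operator contains $n$ such factors. Let $\sigma$ be the spin of the $\Lambda_b$, let $\sigma'$ be that of the $b$ component, and let $\lambda$ be the helicity of the final baryon. The field $\xi^\dagger$ creates $J_z=-\frac12$ and $\eta^\dagger$ creates $J_z=+\frac12$. In the circular basis each transverse index carries $J_z=\pm1$. Conservation of $J_z$ gives

$$
\lambda+\tfrac12=(\sigma-\sigma')+n_\eta+\sum_{\perp\ {\rm indices}}(\pm1),
$$

where $n_\eta=0,1$ counts $\eta^\dagger$. Every small factor contributes $\pm1$ to the right-hand side, and nothing else contributes. Hence

$$
n\ge\left|\lambda+\tfrac12\right|,\qquad n\equiv\lambda+\tfrac12\pmod 2 . \tag{6}
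$$

Amplitudes with $\lambda\neq-\frac12$ are therefore $O(\epsilon)$. Once the final spin is summed, they enter observables only at $O(\epsilon^2)$. In amplitudes with $\lambda=-\frac12$, small factors occur only in pairs.

A strange quark mass of order $\Lambda_{\rm QCD}$ does not alter this. The combination $m_ss_R^\uparrow/m$ has the size and the $J_z$ of $\eta$, and $m_ss_R^\downarrow/m$ is of second order.

We now calculate the amplitudes with $\lambda=-\frac12$. Let $\langle\cdots\rangle_\sigma$ be the matrix element for initial spin $\sigma$, and let a hat mark currents built from the low-energy fields.

For $\sigma=\uparrow$, only the transverse component $V_\perp=(V^1-iV^2)/\sqrt2$ contributes. For $\sigma=\downarrow$, only $V_0$ and $V_t$ contribute; these are the $z$ and time components in the dilepton rest frame. Use $\hat V^\mu=\langle s_L^\dagger\bar\sigma^\mu b_L\rangle$ and, for $e\cdot q=0$,

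$$
e\cdot\hat T=-\langle s_L^\dagger(\bar\sigma\cdot e)(\sigma\cdot q)\,b_R\rangle,\qquad \sigma\cdot q={\rm diag}(q^-,q^+).
$$

This gives

$$
\begin{aligned}
\hat V_\perp&=-\sqrt2\,\langle\xi^\dagger b_L^\uparrow\rangle_\uparrow, &
\sqrt{q^2}\,\hat V_{0,t}&=q^-\langle\xi^\dagger b_L^\downarrow\rangle_\downarrow\mp q^+\langle\eta^\dagger b_L^\uparrow\rangle_\downarrow,\\
\hat T_\perp&=\sqrt2\,q^-\langle\xi^\dagger b_R^\uparrow\rangle_\uparrow, &
\hat T_0&=-\sqrt{q^2}\left[\langle\xi^\dagger b_R^\downarrow\rangle_\downarrow-\langle\eta^\dagger b_R^\uparrow\rangle_\downarrow\right],
\end{aligned} \tag{7}
$$

and $\hat T_t=0$. For a static quark $b_L=b_R$, so that $\hat T_\perp\simeq-M\hat V_\perp$. This is the origin of (1).

To go further we use translation invariance,

$$
q^\mu\langle f^\dagger g\rangle=\langle f^\dagger\pi^\mu g\rangle-\langle(\pi^\mu f)^\dagger g\rangle . \tag{8}
$$

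Since $q_\perp=0$, it implies $\langle(\pi_\perp\eta)^\dagger b\rangle=\langle\eta^\dagger\bar\pi_\perp b\rangle$. Inserting (5) into the minus component of (8), we obtain without any expansion

$$
q^-\langle\xi^\dagger b_R^\uparrow\rangle_\uparrow=m\langle\xi^\dagger b_L^\uparrow\rangle_\uparrow+\langle\xi^\dagger\bar\pi_\perp b_R^\downarrow\rangle_\uparrow+\langle\eta^\dagger\bar\pi_\perp b_R^\uparrow\rangle_\uparrow, \tag{9}
$$

$$
q^-\langle\xi^\dagger b_L^\downarrow\rangle_\downarrow=m\langle\xi^\dagger b_R^\downarrow\rangle_\downarrow-\langle\xi^\dagger\pi_\perp b_L^\uparrow\rangle_\downarrow+\langle\eta^\dagger\bar\pi_\perp b_L^\downarrow\rangle_\downarrow . \tag{10}
$$

In each equation, the second term on the right has a transverse derivative and a reversed spin. The third has a transverse derivative and $\eta$. The terms $\langle\eta^\dagger b^\uparrow\rangle_\downarrow$ in (7) have $\eta$ and a reversed spin. All of these are $O(\epsilon^2)$. Up to relative corrections of that order,

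$$
\hat T_\perp=-m\,\hat V_\perp,\qquad \hat T_0=-\frac{q^2}{m}\,\hat V_0,\qquad \hat V_t=\hat V_0 . \tag{11}
$$

In a $B$ meson the $b$ quark has no definite spin. The second term of (9) is then of first order, and the argument fails.

Our next task is to include the hard modes. The argument is a form of reparametrization invariance [12]. Let $J^\mu$ be any of $V^\mu$, $T^\mu$ and $H^\mu$. At any order in $\alpha_s(m)$, $J^\mu$ matches onto gauge-invariant operators. For $m_s=0$ they contain only the left-handed strange field.

Consider first an operator with an explicit field strength. If the field strength has a transverse index, then $n\ge1$, and (6) forces $n\ge2$ for $\lambda=-\frac12$. Otherwise it is $G^{+-}$, which is already of second order. Such operators can be dropped, as can those with further quark fields. This also disposes of the radiative chromomagnetic term in the Dirac equation for $b$.

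The remaining operators are $\bar s_L\Gamma^\mu b$, where $\Gamma^\mu$ is built from Dirac matrices, $q$ and $\pi$. The derivative acting on $s$ is $\pi-q$, by (8). Reordering two $\pi$'s produces only a field strength. The Dirac equations therefore allow the replacements

- $\pi^2\to m^2$ and $2q\cdot\pi\to m^2+q^2$;
- $\gamma\cdot\pi\to m$ next to $b$, and $\gamma\cdot(\pi-q)\to0$ next to $\bar s$.

What is left is $\gamma^\mu$, $\pi^\mu$ and $q^\mu$, multiplied by functions of $q^2$. The Gordon identity $\hat T^\mu=-m\hat V^\mu+\langle\bar s_L(2\pi^\mu-q^\mu)b\rangle$ and the relation $q\cdot\hat V=m\langle\bar s_Lb\rangle$ then give

$$
J^\mu=c_1(q^2)\,\hat V^\mu+c_2(q^2)\,\hat T^\mu+c_3(q^2)\,q^\mu\,q\cdot\hat V+O(\epsilon^2). \tag{12}
$$

With (11), this becomes

$$
J_\perp=(c_1-mc_2)\hat V_\perp,\qquad J_0=\Big(c_1-\frac{q^2}{m}c_2\Big)\hat V_0,\qquad J_t=(c_1+q^2c_3)\hat V_0 . \tag{13}
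$$

The $c_i$ do not depend on the external states. Equation (13) therefore also holds for on-shell quarks moving along $z$ at the same $q^2$. The factors $\hat V_\perp$ and $\hat V_0$, including the infrared divergences of the quark amplitudes, cancel in ratios of currents. We arrive at the main result: for $\lambda=-\frac12$,

$$
\boxed{\begin{aligned}
&{\cal V}_\perp=C_\perp V_\perp,\qquad {\cal V}_0=C_\parallel V_0,\\
&{\cal A}_\perp=C_{10}V_\perp,\qquad {\cal A}_0=C_{10}V_0,\qquad {\cal A}_t=\tau\,C_{10}V_0 .
\end{aligned}} \tag{14}
$$

**Here $C_\perp(q^2)$, $C_\parallel(q^2)$ and $\tau(q^2)$ are the corresponding ratios for free $b\to s\ell^+\ell^-$ decay. Under (a) and (b), the corrections to (14) are $O(\epsilon^2)$ at every order in $\alpha_s(m)$.** In particular, hard loops generate no further term of order $\alpha_s\epsilon$.

The only properties of the final state that we used are its small mass and its $J_z$. Equation (14) thus holds equally for $\Lambda(1520)$ and for each partial wave of a light $pK^-$ pair.

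The quark-level ratios are known. Define

$$
a_s=\frac{\alpha_sC_F}{4\pi},\qquad l=\ln\frac{m^2}{\mu^2},\qquad L=-\frac{m^2-q^2}{q^2}\ln\Big(1-\frac{q^2}{m^2}\Big).
$$

The one-loop vertex corrections of [13] give

$$
\begin{aligned}
C_\perp&=C_9+\frac{2\overline m_b\,m}{q^2}\,C_7\,[1+a_s(l-L)]+Y_\perp(q^2),\\
C_\parallel&=C_9+\frac{2\overline m_b}{m}\,C_7\,[1+a_s(l+2L)]+Y_\parallel(q^2),\\
\tau&=1+2a_s(1-L).
\end{aligned} \tag{15}
$$

The functions $Y_{\perp,\parallel}$ are the quark-level contributions of $H^\mu$, available through $O(\alpha_s)$ [14].

The pole mass is ambiguous at order $\Lambda_{\rm QCD}$, so (14) can be correct only if this ambiguity cancels. We check this at one loop for $C_\perp$. In full QCD, (9) holds with $\overline m_b$. The correction to $T_\perp/V_\perp=-\overline m_b$ is then the quark matrix element of $s_L^\dagger\bar\pi_\perp b_R$.

Give the gluon a small mass. A first-order infrared ambiguity would appear as a term linear in this mass [15], and it could come only from the leading soft-gluon integrand. If the gluon joins the two quark lines, this integrand is odd in $k_\perp$. If it starts at the vertex, the integrand is proportional to the transverse momentum of an external quark, which is zero. Thus there is no linear term, as required.

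Equation (14) also implies three relations that can be tested on the lattice. Use the helicity form factors of [4] and the amplitudes of [16], with $M_\pm=M\pm m_\Lambda$ and $s_\pm=M_\pm^2-q^2$. Then

$$
\begin{aligned}
\frac{M_+\sqrt{s_-}\,h_\perp+M_-\sqrt{s_+}\,\tilde h_\perp}{\sqrt{s_-}\,f_\perp+\sqrt{s_+}\,g_\perp}&=m\,[1+a_s(l-L)],\\
\frac{M_+\sqrt{s_-}\,f_++M_-\sqrt{s_+}\,g_+}{\sqrt{s_-}\,h_++\sqrt{s_+}\,\tilde h_+}&=m\,[1-a_s(l+2L)],\\
\frac{M_-\sqrt{s_+}\,f_0+M_+\sqrt{s_-}\,g_0}{M_+\sqrt{s_-}\,f_++M_-\sqrt{s_+}\,g_+}&=1+2a_s(1-L).
\end{aligned} \tag{16}
$$

Setting all form factors equal, as one does at leading power, would give $q^-\simeq M$ for the first two ratios.

We turn to the lepton polarizations. In the dilepton rest frame, let the $\ell^-$ move along $\vec n$, at an angle $\theta$ to the $\Lambda$. Put $\kappa=2m_\ell/\sqrt{q^2}$ and $v^2=1-\kappa^2$.

Triplet states with spin $\pm1$ along $\vec n$ are produced by $\vec{\cal V}\pm v\vec{\cal A}$. The triplet state with projection zero is produced by $\kappa\,\vec n\cdot\vec{\cal V}$, and the singlet by $\kappa{\cal A}_t$. Up to a common factor, the Cartesian triplet amplitude $\vec w$ and the singlet amplitude $w_S$ are therefore

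$$
\vec w=\vec{\cal V}-(1-\kappa)(\vec n\cdot\vec{\cal V})\,\vec n+iv\,\vec n\times\vec{\cal A},\qquad |w_S|=\kappa|{\cal A}_t| . \tag{17}
$$

We use the axes of [1]: $\vec e_L=\vec n$, $\vec e_N\parallel\vec p\times\vec n$ and $\vec e_T=\vec e_N\times\vec e_L$. For the $\ell^+$, the $L$ and $N$ axes are reversed. With $c=\cos\theta$, (14) gives

$$
\begin{aligned}
\sigma=\uparrow:&\quad (w_T,w_N,w_L)=\frac{V_\perp}{\sqrt2}\Big(cC_\perp+vC_{10},\ \ i(C_\perp+vcC_{10}),\ \ \kappa C_\perp\sin\theta\Big),\\
\sigma=\downarrow:&\quad (w_T,w_N,w_L)=V_0\Big(-C_\parallel\sin\theta,\ \ -ivC_{10}\sin\theta,\ \ \kappa cC_\parallel\Big).
\end{aligned} \tag{18}
$$

The singlet appears only for $\sigma=\downarrow$, with $|w_S|=\kappa\tau|C_{10}V_0|$. For an unpolarized $\Lambda_b$ the two lines add incoherently. All polarization asymmetries thus contain a single hadronic quantity, $\rho=|V_\perp/V_0|^2$.

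The rate is $|\vec w|^2+|w_S|^2$. The correlation of the two spins along a unit vector $\vec e$ is $|\vec w|^2-2|\vec e\cdot\vec w|^2-|w_S|^2$. The longitudinal polarization of the $\ell^-$ is $2\,{\rm Im}(w_T^*w_N)$, plus a singlet interference term that is odd in $c$. Integrating over $c$, we find

$$
\begin{aligned}
{\cal N}&=\rho\Big[\big(1+\tfrac{\kappa^2}{2}\big)|C_\perp|^2+v^2|C_{10}|^2\Big]+\big(1+\tfrac{\kappa^2}{2}\big)|C_\parallel|^2+\big(v^2+\tfrac32\kappa^2\tau^2\big)|C_{10}|^2,\\
{\cal N}P_{NN}&=\tfrac{\rho}{2}v^2\Big[|C_\perp|^2-|C_{10}|^2\Big]-\big(1+\tfrac{\kappa^2}{2}\big)|C_\parallel|^2+\big(v^2+\tfrac32\kappa^2\tau^2\big)|C_{10}|^2,\\
{\cal N}P_{TT}&=\tfrac{\rho}{2}\Big[(1+\kappa^2)|C_\perp|^2-v^2|C_{10}|^2\Big]-\big(1-\tfrac{\kappa^2}{2}\big)|C_\parallel|^2+\big(v^2-\tfrac32\kappa^2\tau^2\big)|C_{10}|^2,\\
{\cal N}P_{LL}&=-\rho\Big[\big(1-\tfrac{\kappa^2}{2}\big)|C_\perp|^2+v^2|C_{10}|^2\Big]-\big(1-\tfrac{\kappa^2}{2}\big)|C_\parallel|^2-\big(v^2-\tfrac32\kappa^2\tau^2\big)|C_{10}|^2,\\
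{\cal N}P_L&=2v\,{\rm Re}\big[(\rho\,C_\perp+C_\parallel)C_{10}^*\big],\\
{\cal N}{\cal A}_{FB}^{LL}&=-{\cal N}{\cal A}_{FB}=-\tfrac32\,v\rho\,{\rm Re}(C_\perp C_{10}^*).
\end{aligned} \tag{19}
$$

As a check, take point-like baryons with $m_\Lambda=0$, and set $C_\perp=C_\parallel=C_9$, $\tau=1$ and $\rho=2q^2/M^2$. The numerators of $P_{LL}$, $P_{NN}$ and $P_{TT}$ then agree with those of [1] up to a common factor, including the lepton mass terms.

The equality ${\cal A}_{FB}^{LL}=-{\cal A}_{FB}$ holds because $|w_L|^2$ and $|w_S|^2$ are even in $c$. It appears for massless leptons, up to a sign convention, in [2]. The zero can therefore be measured without analyzing the lepton spins.

The quantity $\rho$ does receive an unknown first-order correction, but it can be taken from the unpolarized distribution. For $\kappa\to0$ this distribution is

$$
\tfrac38(1-F_L)(1+c^2)+{\cal A}_{FB}\,c+\tfrac34F_L(1-c^2),\qquad F_L=\frac{|C_\parallel|^2+|C_{10}|^2}{\cal N}.
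$$

For $i=\perp,\parallel$ define the purely short-distance quantities

$$
x_i=\frac{|C_i|^2-|C_{10}|^2}{|C_i|^2+|C_{10}|^2},\qquad y_i=\frac{2\,{\rm Re}(C_iC_{10}^*)}{|C_i|^2+|C_{10}|^2}.
$$

Eliminating $\rho$ in favor of the measured $F_L$ gives, up to $O(\epsilon^2)$,

$$
\begin{aligned}
P_{NN}=P_{TT}&=\tfrac12(1-F_L)\,x_\perp-F_L\,x_\parallel,\\
P_L&=(1-F_L)\,y_\perp+F_L\,y_\parallel,\\
{\cal A}_{FB}^{LL}&=-\tfrac34(1-F_L)\,y_\perp .
\end{aligned} \tag{20}
$$

The zero needs no hadronic input at all. By (19) it solves ${\rm Re}[C_\perp(q_0^2)C_{10}^*]=0$ for any lepton mass, so it is the zero of the free-quark amplitude. Keep the lowest order in $\alpha_s$ and absorb the quark loop into $C_9$. Then (1) is replaced by

$$
q_0^2=-2m_b^2\,\frac{{\rm Re}(C_7C_{10}^*)}{{\rm Re}(C_9C_{10}^*)}\Big[1+O(\epsilon^2)+O(\alpha_s)\Big]. \tag{21}
$$

The hard $O(\alpha_s)$ term follows from (15).

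To isolate the $Z'$ effect, write $C_\perp=C_\perp^{SM}+\Delta C_9$. In the antibaryon decay $\Delta C_9$ and $C_{10}$ are complex conjugated. The quantity $C_\perp^{SM}$ carries only strong phases and is unchanged. The CP-averaged numerator is therefore proportional to ${\rm Re}\,C_\perp^{SM}\,{\rm Re}\,C_{10}+{\rm Re}(\Delta C_9C_{10}^*)$. For ${\rm Re}\,C_{10}\ne0$ its zero obeys

$$
{\rm Re}\,C_\perp^{SM}(q_0^2)=-\delta,\qquad
\delta={\rm Re}\,\Delta C_9+{\rm Im}\,\Delta C_9\,\frac{{\rm Im}\,C_{10}}{{\rm Re}\,C_{10}} . \tag{22}
$$

Since ${\rm Re}\,C_\perp^{SM}$ rises through its zero, the $Z'$ moves the zero to the left precisely when $\delta>0$.

It remains to discuss the effects that lie beyond this accuracy or outside the assumptions.

*Soft gluons from the charm loop* [17]. These are of second order when $m_c$ is hard. They become first order if one counts $m_c^2\sim m\Lambda_{\rm QCD}$. Their most dangerous part is the one enhanced by the photon pole. At $q^2=0$ the one-gluon operator contains the gluon field only through $q^\alpha e^\beta\tilde G_{\alpha\beta}$, where $e$ is the transverse photon polarization. This has one transverse index, so by (6) it needs a further small factor to reach $\lambda=-\frac12$. Longitudinal derivatives on $G$ do not affect the argument. The pole part is thus of second order in either counting.

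*Gluons of virtuality $E\Lambda_{\rm QCD}$.* These violate assumption (a), and each costs a factor $\alpha_s(\sqrt{E\Lambda_{\rm QCD}})$. The selection rule (6) still applies, since it uses only $J_z$. The leading symmetry-breaking term is the form factor $\Delta\xi_\Lambda$ of [4], which is formally not power suppressed. It has $n=1$ and so drops out of (14).

The contributions of such gluons to operators with $n\ge2$, or with $G^{+-}$, are not calculated here. In the two-gluon mechanism they are suppressed by $\epsilon$ relative to a term that respects the symmetry relations [5]. That term dominates formally as $m\to\infty$, but it is numerically smaller than the soft overlap [5]. Our gain of one power applies to the soft overlap, and we do not claim it for the two-gluon term.

*Photon emission from a spectator.* This violates assumption (b) and must be added separately. The annihilation topologies of the penguin operators have been estimated at about 1% of the local amplitude [18].

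## 3 Numerical analysis

To display the size of the effect we evaluate (20) and (21) at lowest order in $\alpha_s$, with constant Wilson coefficients. These numbers are illustrations. A precision prediction must use the full expressions (15).

We take $C_7=-0.30$, $C_9^{SM}=-C_{10}^{SM}=4.2$, $m_b=4.8$ GeV and $M=5.62$ GeV. In (4) we use $\alpha_s=0.214$ and $V_{tb}V_{ts}^*=-0.0404$. The central values of the two scenarios of [1] are

- S1: $B_{sb}^L=1.09\times10^{-3}e^{-i72^\circ}$, $S_{\mu\mu}^{LR}=-0.028$, ${\cal D}_{\mu\mu}^{LR}=-0.067$;
- S2: $B_{sb}^L=2.20\times10^{-3}e^{-i82^\circ}$, $S_{\mu\mu}^{LR}=-0.012$, ${\cal D}_{\mu\mu}^{LR}=-0.025$.

They serve for comparison with [1], and we have not refitted them to present data. We also include the real benchmark $\Delta C_9=-0.71$ of [2].

| | $\Delta C_9$ | $C_{10}$ | $\delta$ | $q_0^2$, Eq. (1) | $q_0^2$, Eq. (21) | $x_\perp$ | $x_\parallel$ |
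|---|---|---|---|---|---|---|---|
| SM | $0$ | $-4.20$ | $0$ | 3.85 | 3.29 | $-0.79$ | $-0.15$ |
| S1 | $-0.39+1.22i$ | $-3.25-2.91i$ | $0.69$ | 3.31 | 2.83 | $-0.76$ | $-0.24$ |
| S2 | $-0.15+1.09i$ | $-3.88-2.28i$ | $0.49$ | 3.45 | 2.95 | $-0.75$ | $-0.22$ |
| Real shift | $-0.71$ | $-4.20$ | $-0.71$ | 4.64 | 3.96 | $-0.94$ | $-0.36$ |

*Table 1. The zero of ${\cal A}_{FB}^{LL}$, in GeV², at leading and next-to-leading power. The last two columns give the coefficients of $P_{NN}=P_{TT}$ in (20) at $q^2=5$ GeV².*

The table leads to the following observations.

- The first-order correction lowers the zero by 15%. The scenarios S1 and S2 lower it by 14% and 10%. A SM zero interpreted with (1) would be mistaken for S1.

- Using (1) overestimates $C_9$ by a factor $M/m_b$, that is, by about 0.7 in the SM. This would almost entirely hide the real benchmark.

- The left shift found in [1] is confirmed, and (22) explains it. In both scenarios ${\rm Re}\,\Delta C_9$ is negative and alone would move the zero to the right. The weak phase reverses the sign of $\delta$.

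- Near the zero, typical second-order parameters are $(M-m_b)^2/m_b^2\simeq0.03$, $m_\Lambda^2/(Mp^+)\simeq0.04$ and $(m_\Lambda/p^+)^2\simeq0.05$. We therefore expect a residual power correction of about 5%, and more for heavier final states. This is an estimate and not a bound.

- At that accuracy both scenarios can be told from the SM. Their zeros differ from each other by only 4%, so the zero alone does not separate S1 from S2.

- The $Z'$ sensitivity of $P_{NN}$ and $P_{TT}$ comes mainly from $x_\parallel$. Once $F_L$ is measured, it can be exploited without form factors.

In conclusion, we have extended the form-factor-independent description of lepton polarizations in $\Lambda_b\to\Lambda\ell^+\ell^-$ to next-to-leading power, for the soft-overlap contribution and to all orders in hard gluon corrections. The zero of ${\cal A}_{FB}^{LL}$ is that of free-quark decay, and it is common to all light baryonic final states. The relations (16) allow lattice QCD to test the underlying power counting, independently of any assumption about new physics.
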